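\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,xspace,fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\poly{\mathrm{poly}}
\newcommand\conv{\mathrm{conv}}
\newcommand\yes{\mbox{\sf Yes}\xspace}
\newcommand\ulp{{\sf UnknownLP}\xspace}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

\title{Linear Programming with a Furthest Oracle:\\ The Exact Role of Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Is the name of the most violated constraint enough to solve a linear program? Bei, Chen and Zhang considered a hidden system $Ax>b$ with $m$ constraints and $n$ variables, and an oracle that reports only the index of the violated constraint furthest from a proposed point. They gave a polynomial-time algorithm for non-degenerate inputs, in which no hyperplane contains more than $n$ of the unit normals of the constraints.

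We determine exactly how much of this assumption is needed. (1) If $A$ has rank $n$ and no hyperplane contains more than $2n-3$ unit normals, the problem is solvable in deterministic polynomial time. (2) If $2n-2$ are allowed, every randomized algorithm needs $2^{\Omega(n)}$ queries, already for $m\le 3n$. In particular, non-degeneracy cannot be dropped. (3) With no assumption on degeneracy, the deterministic and randomized query complexities are both $\Theta(m/n)^{\lfloor n/2\rfloor}+\Theta(L)$, for all $n\ge4$, $m\ge 3n$ and input sizes $L\ge \poly(n)\,m\log m$.

The proofs study when the constraints can be moved without changing their furthest Voronoi diagram. They use rigidity of triangles and pyramids, polyhedra with large shadows, and an inequality of Hinman for face numbers of polytopes.
\end{abstract}

\section{Introduction}

A linear program can be solved without reading its constraints. For the ellipsoid method it is enough that every infeasible proposal be answered by a violated inequality. Bei, Chen and Zhang~\cite{BCZ15} asked what happens when the answer is only the \emph{index} of that inequality. This is the feedback that one gets from a system that reports which requirement failed but not why. Their leading example is power control in a wireless network with unknown channel gains.

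They found that much depends on which violation is reported. If an adversary chooses, $\Omega(m^{\lfloor n/2\rfloor})$ queries are needed for $m$ constraints in $n$ variables. If the oracle names the constraint that is furthest away, there is a polynomial-time algorithm, provided that the constraint matrix is non-degenerate. A random perturbation makes any matrix non-degenerate, and in ordinary linear programming an assumption of this kind is a convenience that perturbation removes. Here, however, the algorithm cannot perturb an input that it does not see. Moreover, structured programs tend to violate the assumption: for $n\ge3$, the bounds $0<x_j<1$ alone do so. This leaves the following question.
\begin{quote}
\emph{Does the furthest oracle make every linear program tractable? If not, how much degeneracy can be tolerated, and what is the cost beyond that point?}
\end{quote}
We show that the answer to the first part is no, and give sharp answers to the other two.

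\subsection{Our Model and Results}

The input of \ulp is a system $Ax>b$ of at most $m$ constraints $\ip{a_i}{x}>b_i$ in $n$ variables, with rational coefficients and binary size at most $L$. We take $L\ge mn$. Throughout, the rows $a_i$ are nonzero and no half-space is listed twice. An algorithm knows $m,n,L$, and must find a solution or report that there is none. On a query $x$, the \emph{furthest oracle} answers \yes if $Ax>b$. Otherwise it returns an index $i$ maximizing $(b_i-\ip{a_i}{x})/\|a_i\|$, with ties broken arbitrarily. All norms are Euclidean. A randomized algorithm must be correct with probability at least $2/3$ on every input.

\begin{Def}
Let $A$ have rank $r$. Its \emph{degeneracy} $\Delta(A)$ is the largest number of distinct unit normals $a_i/\|a_i\|$ that lie in one affine subspace of dimension $r-1$.
\end{Def}

The condition of~\cite{BCZ15} is that at most $n$ unit normals are equidistant from any point of the unit sphere. For a matrix of rank $n$, this says $\Delta(A)\le n$.\footnote{With more than $n$ distinct normals, the condition of~\cite{BCZ15} forces rank $n$. With at most $n$ it is vacuous, and has to be supplemented by a hypothesis on the rank, because the programs of Theorem~\ref{thm:hard} stay hard when unused variables are added. This is why $\Delta$ is defined in terms of the rank.}

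\paragraph{The threshold.}
Our first result nearly doubles the permitted degeneracy.

\begin{Thm}\label{thm:easy}
With the furthest oracle, \ulp can be solved in deterministic polynomial time on all inputs with $\Delta(A)\le 2\,\mathrm{rank}(A)-3$. The same holds, whatever the value of $\Delta(A)$, on all inputs in which no four distinct unit normals lie on a circle.
\end{Thm}

This covers all non-degenerate inputs of rank $n\ge3$. (For $n\le2$ the fixed-dimension algorithm of~\cite{BCZ15} needs no assumption.) The rows may have irrational lengths, and the time is measured in bit operations.

The oracle reveals a Voronoi diagram of the constraints. Since the normals have unit length, the normals of two adjacent cells are mirror images in the wall between them. It is therefore enough to find one normal. We obtain linear equations for it from triangles of mutually adjacent cells, and show that these equations can fail to determine it only if $2r-2$ normals lie in an affine subspace of dimension $r-1$. Once the normals are known, every index gives a separating hyperplane.

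One more unit of degeneracy makes the problem intractable.

\begin{Thm}\label{thm:hard}
For every $n\ge4$ there is a family of inputs of rank $n$ and size $\poly(n)$, with at most $3n$ constraints and $\Delta(A)\le 2n-2$, on which every randomized algorithm needs at least $\frac13\, 2^{\lfloor n/2\rfloor}$ queries to the furthest oracle, even to decide feasibility.
\end{Thm}

All programs of the family have the same Voronoi diagram, so the returned indices do not distinguish them. Their feasible regions are small neighborhoods of exponentially many different vertices of that diagram.

\paragraph{Arbitrary degeneracy.}
We also determine the query complexity when no assumption on degeneracy is made.

\begin{Thm}\label{thm:tight}
There are absolute constants $c,C>0$ such that the following holds for the furthest oracle whenever $n\ge4$, $m\ge3n$ and $L\ge n^Cm\log m$. A deterministic algorithm solves \ulp with at most
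\[
(Cm/n)^{\lfloor n/2\rfloor}+CL
\]
queries, and every randomized algorithm needs at least $c\big((m/2n)^{\lfloor n/2\rfloor}+L\big)$ queries. In particular, for every fixed $n\ge4$ the query complexity is $\Theta(m^{\lfloor n/2\rfloor}+L)$.
\end{Thm}

Thus the lower bound that~\cite{BCZ15} proved for an adversarial oracle already holds for the furthest one. For the upper bound, odd $n$ needs an additional idea, since the Upper Bound Theorem only limits the diagram to $O(m^{\lceil n/2\rceil})$ vertices. We prove that a diagram which does not determine its normals has only $O(m^{\lfloor n/2\rfloor})$.

\subsection{Related Work}

The trial-and-error model was introduced in~\cite{BCZ13}. The closest work to ours is~\cite{BCZ15}, and we know of no later improvement of its theorem on the furthest oracle. From it we take the plan of learning the Voronoi diagram and then recovering the normals, and the device of ignoring an index until the oracle returns it. The recovery in~\cite{BCZ15} uses results of Ash and Bolker~\cite{AB85} and Hartvigsen~\cite{Har92} on recognizing Voronoi diagrams. Convex partitions have also been learned from labels in game theory~\cite{LCM09,GM18}. Our way of finding a new wall, by bisection towards a point where two over-estimated cells overlap, follows Letchford, Conitzer and Munagala~\cite{LCM09}.

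Manecke and Sanyal~\cite{MS20} describe all inscribed polytopes with a given normal fan by reflections in its walls. The linear system~\eqref{eq:system} below is theirs, applied to a diagram in place of a fan. Rigidity arguments with triangles go back to Shephard's work on Minkowski decompositions~\cite{She63}. The number $2r-2$ reflects the known fact that a decomposable polytope of dimension $r-1$ has at least that many vertices; see~\cite{PY16}. Polyhedra whose two-dimensional shadows have $\Theta(m^{\lfloor n/2\rfloor})$ vertices were constructed by Amenta and Ziegler~\cite{AZ99}, extending Goldfarb's cubes. Our lower bound starts from a variant of their deformed products, whose normals we have to place on a prescribed quadric.

\section{Preliminaries}

Put
\[
f_i(x)=\frac{b_i-\ip{a_i}{x}}{\|a_i\|},\qquad u_i=\nabla f_i=-\frac{a_i}{\|a_i\|},\qquad F=\max_{i} f_i,\qquad F_I=\max_{i\in I}f_i .
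\]
From now on the \emph{normals} are the vectors $u_i$. A point $x$ is feasible if $F(x)<0$, and otherwise the oracle returns an $i$ with $f_i(x)=F(x)\ge0$. If $u_i=u_j$ and $i\ne j$, then $f_i-f_j$ is a nonzero constant and one of the two indices is never returned. The letter $I$ will denote a set of indices that have been returned, so its normals are distinct. We write $A_I$ for the corresponding rows of $A$.

\head{Diagrams and faces.}
The cells $\{x:f_i(x)=F_I(x)\}$, $i\in I$, form the \emph{diagram} of $I$. A \emph{face} of $I$ is a set of the form $S(x)=\{i\in I: f_i(x)=F_I(x)\}$, and $x$ is a \emph{witness} for it. We identify a face $S$ with the polytope $\conv\{u_i:i\in S\}$. Every $u_i$ with $i\in S$ is a vertex of this polytope, because the normals lie on a sphere. The faces of dimension one are called \emph{edges}. They are the pairs of indices whose cells share a facet.

The \emph{bisector} of $i,j\in I$ is the hyperplane $f_i=f_j$. Knowing the bisector will mean knowing $f_i-f_j$ up to a positive factor. It determines the linear reflection $\sigma_{ij}$ in the hyperplane $(u_i-u_j)^\perp$. Since $\|u_i\|=\|u_j\|$,
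\begin{equation}\label{eq:reflect}
u_j=\sigma_{ij}u_i .
\end{equation}

\head{Precision.}
The functions $f_i$ may involve $m$ different square roots, and our polynomial-time algorithm never computes exactly with more than a few at once. Call a number or vector \emph{short} if its coordinates lie in one field $\Q(\sqrt{D_1},\dots,\sqrt{D_k})$ with $k=O(1)$, where the positive integers $D_t$ and all rational coefficients have $\poly(L)$ bits. The coefficient vector of each $f_i$ is short. Arithmetic, sign tests and Gaussian elimination in such a field take polynomial time and have short results. A nonzero short number has absolute value between $2^{-\poly(L)}$ and $2^{\poly(L)}$, as one sees by multiplying it by its conjugates. For rational unknowns, a linear equation with a short coefficient vector splits into $O(1)$ rational equations.

A face is \emph{short} if it has a short witness. The next lemma is proved in Appendix~\ref{app:short}.

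\begin{Lem}\label{lem:short}
\begin{enumerate}
\item[(a)] For every $i\in I$, the set $\{i\}$ is a short face.
\item[(b)] Let $S$ be a short face of dimension at most $2$ and $v$ a short vector. Suppose that $\ip{u_j}{v}=c$ for all $j\in S$, and that $\ip{u_l}{v}>c$ for some $l\in I$. Then there is a short face $S'\supset S$ with $\dim S'=\dim S+1$ and $\ip{u_l}{v}>c$ for all $l\in S'\setminus S$.
\item[(c)] Every edge of a short face of dimension at most $3$ is a short face.
\end{enumerate}
\end{Lem}

Each use of the lemma may enlarge the constant and the polynomial hidden in the word ``short''. Its uses below are nested only to a bounded depth, so one constant and one polynomial, fixed in advance, serve for all of them.

The short edges form a connected graph on $I$. Indeed, fix $i\in I$. For $j\neq i$, part (b) with $S=\{j\}$ and $v=u_i$ gives a short edge $jl$ with $\ip{u_l}{u_i}>\ip{u_j}{u_i}$. Following such edges leads to $i$.

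\head{Face numbers.}
We use two results on convex polytopes.

\begin{Lem}[McMullen~\cite{McM70}]\label{lem:ubt}
Let $k\ge q\ge1$. A polytope of dimension $d\le 2q+1$ with at most $k$ vertices has at most $2^{O(q)}\binom kq$ faces.
\end{Lem}

This follows from the Upper Bound Theorem, since the cyclic polytope is simplicial and has at most $2\binom{k}{\lfloor d/2\rfloor}\le 2^{q+1}\binom kq$ facets.

\begin{Lem}[Hinman~\cite{Hin23}]\label{lem:hinman}
If $\lceil d/2\rceil-1\le k\le d-1$, then every $d$-dimensional polytope has at least as many $k$-dimensional faces as facets.
\end{Lem}

\section{Degeneracy Below the Threshold}\label{sec:easy}

In this section we prove Theorem~\ref{thm:easy}. Let $r$ be the rank of $A$. The algorithm is obstructed by only one configuration of normals.

\begin{Def}
A \emph{book} consists of a two-dimensional affine subspace, the \emph{spine}, and $\max(r-3,0)$ distinct three-dimensional affine subspaces through it, the \emph{pages}. The spine must contain at least four distinct normals, and every page must contain at least two distinct normals outside the spine.
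\end{Def}

\begin{Thm}\label{thm:book}
With the furthest oracle, \ulp can be solved in deterministic polynomial time on all inputs that have no book.
\end{Thm}

Two pages meet only in the spine. For $r\ge3$, a book therefore places at least $4+2(r-3)=2r-2$ normals in an affine subspace of dimension at most $r-1$. For $r\le2$ we always have $\Delta(A)\ge r\ge 2r-2$. Also, the normals in a spine lie on a circle. Hence Theorem~\ref{thm:book} implies both parts of Theorem~\ref{thm:easy}.

\subsection{Learning the Bisectors}

The algorithm stops whenever the oracle answers \yes, and we do not mention this case again.

\head{Robust queries.}
A \emph{$\delta$-query} at $x$ returns an index $i$ and a ball of radius $\delta/K$, contained in the ball $B(x,\delta)$, on which $f_i=F\ge0$. Here $K=2^{\poly(L)}$ is fixed. To implement it, round $x$ to a dyadic point $x'$ within distance $\delta/2$, and query
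\[
x'+\frac{\delta}{2n(mn)^n}\,(s,s^2,\dots,s^n),\qquad s=0,1,\dots,mn .
\]
Some index $i$ is returned $n+1$ times. The corresponding points span a simplex inside the convex set $\{f_i=F\ge0\}$. It is a scaled copy of a full-dimensional integer simplex with coordinates at most $(mn)^n$, so it contains a ball of radius $\delta/K$ about its centroid.

\head{Phases.}
Fix $R=2^{\poly(L)}$ so large that the following hold.
\begin{itemize}
\item Every short witness $x$ lies in $[-R,R]^n$ and has $f_l(x)\le F_I(x)-1/R$ for all $l\in I\setminus S(x)$.
\item If the input is feasible, then $[-R,R]^n$ contains a ball of radius $1/R$ on which $F\le-1/R$.
\item The probes defined below lie in $[-R,R]^n$.
\end{itemize}
The second condition is the standard size bound for strict rational systems~\cite{GLS88}.

The algorithm maintains the set $I$ of indices returned by robust queries, a radius $\eta\le1/(8R)$, and for each $i\in I$ a ball $B(p_i,\eta)$ on which $f_i=F$. A $\frac1{8R}$-query at the origin initializes these. A \emph{phase} makes only $\eta$-queries and $\delta$-queries, where $\delta=\eta/R'$ and $R'=2^{\poly(L)}$ is fixed by the next lemma. As soon as one of them returns an index outside $I$, the phase ends. We then add the index to $I$, replace $\eta$ by $\delta/K$, and start a new phase. There are at most $m$ phases, so $\log(1/\delta)$ remains polynomial.

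\begin{Lem}\label{lem:learn}
For a suitable $R'$ there is a polynomial-time procedure that either ends the phase, or finds a graph $E$ on $I$ that contains all short edges, together with the exact bisector of every pair in $E$.
\end{Lem}

The proof is in Appendix~\ref{app:learn}. Each bisector is stored with one coefficient scaled to $\pm1$, so the bounds on its size do not depend on $R$, $R'$ or $\eta$.

\head{Probes.}
Call a vector $v$ \emph{level} if $\ip{u_i}{v}$ has the same value for all $i\in I$. To \emph{probe} a short vector $v$ is to make $\delta$-queries at $Tv$ and $-Tv$, for a sufficiently large $T=2^{\poly(L)}$ that is chosen before $R$.

\begin{Lem}\label{lem:probe}
If a short level vector $v$ is probed and the phase does not end, then $Av=0$.
\end{Lem}

\begin{proof}
Let $c$ be the common value of $\ip{u_i}{v}$ on $I$. If $c\ne0$, then $F_I<-1$ at one of the two points. If $c=0$ but $\ip{u_l}{v}\ne0$ for some $l$, then $f_l>F_I+2$ at one of them. All these functions are $1$-Lipschitz and $\delta<1$, so in both cases the answer at that point is not in $I$.
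\end{proof}

\subsection{Recovering a Normal}

Fix $i\in I$. For $j\in I\setminus\{i\}$ put $d_j=u_j-u_i$. Since $\ip{u_i}{d_j}=-\|d_j\|^2/2<0$, we can define the linear form
\[
\rho_j(\xi)=\frac{\ip{\xi}{d_j}}{\ip{u_i}{d_j}}=-\frac{2\ip{\xi}{d_j}}{\|d_j\|^2}.
\]
Suppose that $ijl$ is a triangle of the graph $E$. The points $u_i,u_j,u_l$ are not collinear, and the three bisectors give the directions of the sides of their triangle. So we know the pair $(d_j,d_l)$ up to a common factor, and we can write down the equation
\begin{equation}\label{eq:triangle}
\rho_j(\xi)=\rho_l(\xi).
\end{equation}
Let $X\subseteq\R^n$ be the span of the \emph{rational} vectors that satisfy~\eqref{eq:triangle} for all triangles of $E$ at $i$. Splitting each equation into rational ones, we compute a rational basis of $X$ of polynomial size. All $\rho_j(u_i)$ equal $1$, and $u_i$ is a multiple of the rational vector $a_i$. Hence $u_i\in X$.

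The absence of books is used only in the following lemma.

\begin{Lem}\label{lem:rigid}
Suppose that there is no book, that $|I|\ge2$, and that $\ker A_I=\ker A$. Then for every $\xi\in X$ the value $\rho_l(\xi)$ is the same for all $l\in I\setminus\{i\}$.
\end{Lem}

\begin{proof}
By linearity we may take $\xi$ from the rational basis. Write $\rho_l$ for $\rho_l(\xi)$. Choose a short edge $ij$, and let $v=\xi-\rho_ju_i$. This vector is short, and
\[
\ip{u_l}{v}-\ip{u_i}{v}=\ip{u_i}{d_l}\,(\rho_l-\rho_j)\qquad\text{for all } l\in I\setminus\{i\}.
\]
Suppose that $\rho_l\ne\rho_j$ for some $l$. Apply Lemma~\ref{lem:short}(b) to the edge $ij$ and one of $\pm v$. It gives a short two-dimensional face $Q$ that has $ij$ as a side, with $\rho_k\ne\rho_j$ for all $k\in Q\setminus\{i,j\}$. Let $k$ be the other neighbor of $i$ in the polygon $Q$. By Lemma~\ref{lem:short}(c), all sides of $Q$ belong to $E$. If $Q$ were a triangle, \eqref{eq:triangle} would give $\rho_j=\rho_k$. Thus $|Q|\ge4$.

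Next, let $S\supset Q$ be a short three-dimensional face. If $S\setminus Q$ were a single index $p$, then $S$ would be a pyramid over $Q$. Both $ijp$ and $ikp$ would be triangles of $E$, and $\rho_j=\rho_p=\rho_k$. Thus $|S\setminus Q|\ge2$.

Finally, suppose that we have found such faces $S_1,\dots,S_t$ with distinct affine hulls, where $0\le t<r-3$. The rows of $A$ indexed by $Q\cup S_1\cup\dots\cup S_t$ span a space of dimension at most $3+t<r=\mathrm{rank}(A_I)$. So there is a rational vector $w$ of polynomial size that is orthogonal to these rows and has $A_Iw\ne0$. Apply Lemma~\ref{lem:short}(b) to $Q$, always with the same witness, and one of $\pm w$. The resulting face $S_{t+1}$ has at least two new normals. They are not orthogonal to $w$, so they lie outside the affine hulls of $Q,S_1,\dots,S_t$. In this way we obtain a book whose spine is the plane of $Q$, a contradiction.
\end{proof}

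\subsection{Algorithm}

A phase runs the following steps, unless a new index ends it earlier.
\begin{enumerate}
\item Compute $E$ and its bisectors by Lemma~\ref{lem:learn}.
\item Compute a basis of the rational vectors that are parallel to all these bisectors, and probe each basis vector.
\item Choose a pair $ij\in E$ and compute the space $X$ at $i$. Compute a short basis of $V=X\cap d_j^\perp$, and probe each basis vector.
\item Project $d_j$ orthogonally onto $X$ to obtain the direction of $a_i$. Obtain the directions of the other rows of $A_I$ from~\eqref{eq:reflect}, along a spanning tree of $E$.
\item Run the ellipsoid method on $[-R,R]^n$. A center outside this box is cut off by a facet of the box. At a center $x$ inside it, make a $\delta$-query, and on the answer $l$ keep the side $\{z:\ip{a_l}{z}\ge\ip{a_l}{x}\}$. Report infeasibility when the volume falls below that of a ball of radius $1/R$.
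\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:book}]
We follow a phase for as long as it lasts. The graph $E$ is connected, so the vectors probed in Step~2 are level. By Lemma~\ref{lem:probe} they lie in $\ker A$. Their span contains the rational subspace $\ker A_I$, so $\ker A_I=\ker A$. Also $|I|\ge2$, since otherwise they would span $\R^n$. Thus Lemma~\ref{lem:rigid} applies in Step~3.

If $\xi\in V$, then $\rho_j(\xi)=0$. Hence $\rho_l(\xi)=0$ for all $l$, which means that $\xi$ is level. The probes of Step~3 therefore show that $V\subseteq\ker A$, and in particular $V\perp u_i$. Now $V$ has codimension one in $X$, so $X$ is the orthogonal sum of $V$ and $\R u_i$. As $d_j\perp V$, the projection of $d_j$ onto $X$ is $\ip{d_j}{u_i}u_i$, a positive multiple of $a_i$. So Step~4 is correct, and it is enough to know $d_j$ up to a positive factor. After the projection and after each reflection, we divide by the absolute value of a nonzero coordinate. The result is a rational multiple of a row of $A$ and has polynomial size, so square roots do not accumulate.

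In Step~5, an answer $l$ at $x$ implies $f_l(x)\ge-\delta>-1/R$. The cut therefore keeps every point with $F\le-1/R$. By the choice of $R$, a report of infeasibility is correct. The central-cut ellipsoid method reaches the stated volume in polynomial time~\cite[Section~3.2]{GLS88}. All other steps take polynomial time as well, and there are at most $m$ phases.
\end{proof}

\section{Arbitrary Degeneracy}

In this section we prove Theorems~\ref{thm:hard} and~\ref{thm:tight}. Throughout, $n\ge4$, $m\ge3n$ and $q=\lfloor n/2\rfloor$, and only queries are counted.

The level vectors of $I$ form a subspace $\Lambda$, which can be read off from the diagram. Suppose that $\Lambda=\ker A$. Then the normals of $I$ affinely span the $r$-dimensional space $\Lambda^\perp$. A \emph{vertex} of the diagram is a point $x\in\Lambda^\perp$ with $\dim S(x)=r$. The diagram determines the linear system
\begin{equation}\label{eq:system}
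\xi_i\in\Lambda^\perp\quad(i\in I),\qquad \xi_j=\sigma_{ij}\xi_i\quad\text{for every edge } ij .
\end{equation}
By~\eqref{eq:reflect}, the normals are a solution. We call $I$ \emph{rigid} if every solution is a multiple of this one, and \emph{flexible} otherwise.

\subsection{Algorithm}\label{sec:upper}

There are fewer than $2^{L+1}$ possible inputs. Let $\mathcal H$ be the arrangement of all hyperplanes $f_i=0$ and $f_i=f_j$ of all of them. We query only rational points in open chambers of $\mathcal H$. An answer $i$ then shows that $f_i=F\ge0$ on the closure of the chamber.

To \emph{test a point} $v$, we query a chamber whose closure contains $v$. An answer $i$ shows that $f_i(v)=F(v)\ge0$. To \emph{test a direction} $w$, we query a chamber whose closure contains a ray in direction $w$. An answer $i$ shows that $\ip{u_i}{w}=\max_l\ip{u_l}{w}\ge0$, where $l$ ranges over all constraints. Let $I$ be the set of answers so far, starting with one arbitrary query.

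\begin{Lem}\label{lem:halving}
We can bring our knowledge of the diagram of $I$ up to date whenever $I$ grows, at a total cost of $O(m^2+L)$ queries.
\end{Lem}

\begin{proof}
For $i\in I$, let $p_i$ be a query point with answer $i$. Let $\widetilde C_i$ be defined by the inequalities $f_i\ge f_l$ whose bisectors are known. It contains the cell of $i$ in the diagram of $I$. The cells cover $\R^n$, so if the $\widetilde C_i$ have disjoint interiors, they are the cells.

Otherwise choose a generic point $x$ interior to both $\widetilde C_i$ and $\widetilde C_j$, with $i\ne j$, and query it. By symmetry, assume that the answer is not $i$. The segment from $p_i$ to $x$ is interior to $\widetilde C_i$ and crosses the hyperplanes of $\mathcal H$ one at a time. For each input consistent with all answers so far, the segment leaves the set $\{f_i=F\}$ at one of these crossings. Take a median crossing over the consistent inputs, and query the chambers just before and just after it. If the answers are $i$ and some $l\ne i$, in this order, then the crossed hyperplane is the bisector of $i$ and $l$, and it is new. Otherwise at least half of the consistent inputs are eliminated, and we repeat with a new median. Any new indices are added to $I$ along the way.

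In the whole run there are at most $\binom m2$ new bisectors and at most $L+1$ halvings.
\end{proof}

The algorithm is as follows. It returns to Step~1 as soon as a test produces an index outside $I$.
\begin{enumerate}
\item Update the diagram of $I$ by Lemma~\ref{lem:halving}.
\item Test the directions $\pm w$ for all $w$ in a basis of $\Lambda$.
\item If $I$ is rigid, compute $F_I$ up to an additive constant. If it has a minimizer, test that point. Otherwise test a direction $w$ with $\ip{u_i}{w}<0$ for all $i\in I$.
\item If $I$ is flexible, test all vertices of the diagram and all outer facet normals of the polytope $P_I=\conv\{u_i:i\in I\}\subseteq\Lambda^\perp$. Skip those that have been tested before.
\item Report infeasibility.
\end{enumerate}

\head{Correctness.}
Suppose that both answers for a level vector $w$ in Step~2 are in $I$. Then the common value of $\ip{u_i}{w}$ on $I$ is zero, and it is both the maximum and the minimum of $\ip{u_l}{w}$ over all $l$. So $\Lambda=\ker A$ after Step~2.

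If $I$ is rigid, the normals are determined by~\eqref{eq:system}, by $\|u_i\|=1$, and by the sign condition $\ip{u_i}{u_j-u_i}<0$ on an edge. The bisectors then give all differences $f_i-f_j$, so Step~3 can be carried out. If $F_I$ has no minimizer, the direction $w$ exists and its test cannot return an index in $I$. If the test of a minimizer returns an index in $I$, then $F\ge F_I\ge0$ everywhere.

If Step~4 is completed, the origin satisfies every facet inequality of $P_I$. So $0\in P_I$, and $F_I$ is bounded below. Its epigraph over $\Lambda^\perp$ contains no line, so the minimum is attained at a vertex of the diagram. The tests show that this minimum is nonnegative. In both cases the report in Step~5 is correct.

\head{Number of queries.}
Steps 1--3 use $O(m^2+L)$ queries in total. At most $m$ tests in Step~4 produce a new index. If the test of a vertex $v$ returns an index already in $I$, then $F_I(v)=F(v)$. The face $S(v)$ can only grow afterwards, so $v$ is a vertex of all later diagrams. In the same way, a facet normal whose test returns an index in $I$ is a facet normal of all later polytopes $P_I$. Hence these tests are no more numerous than the vertices of the diagram and the facets of $P_I$ for a single flexible set $I$, namely the last one for which Step~4 is entered.

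By Lemma~\ref{lem:ubt} and Lemma~\ref{lem:count} below, their number is at most $2^{O(q)}\binom mq$. Since $q\ge2$, both this and $m^2$ are at most $(O(m/n))^q$. This gives the upper bound of Theorem~\ref{thm:tight}.

\subsection{Counting the Vertices of a Flexible Diagram}

\begin{Lem}\label{lem:count}
If $I$ is flexible, its diagram has at most $2^{O(q)}\binom mq$ vertices.
\end{Lem}

\begin{proof}
Every face of $I$ is a face of the convex hull of the lifted points $\hat u_i=(u_i,f_i(0))$, $i\in I$, which has dimension at most $r+1$. Different vertices of the diagram give different faces. For $r\le2q$, the claim thus follows from Lemma~\ref{lem:ubt}. Assume that $r=n=2q+1$.

Let $\widehat P$ be a bounded cross-section of the pointed cone generated by the vectors $(\hat u_i,1)$ and one extra vector $(0,-1,0)\in\R^n\times\R\times\R$. It is a polytope of dimension $2q+2$. Its nonempty faces that avoid the extra vertex are exactly the faces of $I$, and the vertices of the diagram give distinct facets. By Lemma~\ref{lem:hinman}, it suffices to count the $q$-dimensional faces of $\widehat P$. They are of three kinds.

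\emph{Faces containing the extra vertex.} Such a face is determined by $q$ further vertices, so there are at most $\binom mq$ of them.

\emph{Other faces that are not simplices.} We claim that a $k$-dimensional polytope which is not a simplex has $k$ vertices that lie in no common facet. If some facet is not a simplex, apply induction to that facet and add a vertex outside it. If all facets are simplices, take a ridge. It has $k-1$ vertices and lies in exactly two facets, which together have $k+1$ vertices. Add to the ridge a vertex outside both. This proves the claim. Consequently each face of the second kind is the smallest face containing some $q$ indices, and there are at most $\binom mq$ of them.

\emph{Other faces that are simplices.} Let $(\xi_i)$ be a solution of~\eqref{eq:system} that is not a multiple of $(u_i)$. A \emph{class} is a nonempty set of the form
\[
G=\{i\in I:\ \xi_i=\rho u_i+v\},\qquad \rho\in\R,\ v\in\R^n .
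\]
Two distinct indices of a class determine $\rho$ and $v$, so two different classes share at most one index. We have $v\ne0$, since an equality $\xi_i=\rho u_i$ would spread along the edges to all of $I$. Reflections preserve inner products, so $\ip{\xi_i}{u_i}$ does not depend on $i$. On $G$ it equals $\rho+\ip{v}{u_i}$. Hence the normals of a class lie in a hyperplane, and the polytope $\conv\{\hat u_i:i\in G\}$ has dimension at most $n=2q+1$.

For every edge $ij$, the system~\eqref{eq:system} gives $\xi_j-\xi_i=\rho_{ij}(u_j-u_i)$ for some number $\rho_{ij}$. Summing around a triangle of edges shows that its three numbers are equal. So all edges of a simplex face have the same number, and the face is contained in a class $G$. It is then a face of $\conv\{\hat u_i:i\in G\}$. By Lemma~\ref{lem:ubt}, the number of faces of the third kind is at most
\[
\sum_{G:\,|G|>q}2^{O(q)}\binom{|G|}{q}\le 2^{O(q)}\binom mq ,
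\]
because a set of $q\ge2$ indices lies in at most one class.
\end{proof}

\subsection{Lower Bound}

We first build a polyhedron in which a line of objective functions selects many different vertices. We then replace each of its inequalities by two, in such a way that the objective function determines where the feasible region is but has no effect on the diagram.

\head{Many optimal vertices.}
A \emph{configuration} consists of points $P_i\in\R^{n-1}$ and numbers $\beta_i$. Put
\[
\nu_i=(1,P_i),\qquad h_i(x)=\beta_i-\ip{\nu_i}{x}.
\]
We say that a point of $\R^{n-1}$ \emph{selects} a set $B$ of $n$ indices if
\begin{enumerate}
\item[(i)] the $P_i$, $i\in B$, span a full-dimensional simplex with this point in its interior, and
\item[(ii)] the common zero $v_B$ of the $h_i$, $i\in B$, satisfies $h_l(v_B)<0$ for all $l\notin B$.
\end{enumerate}
By (ii), different selected sets have different points $v_B$. Selection is preserved by invertible affine maps of $\R^{n-1}$, with the $\beta_i$ unchanged.

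\begin{Lem}\label{lem:config}
For every integer $M\ge2$ there is a rational configuration of $m_0=n+q(M-1)$ points $P_i=(s_i,w_i)\in\R\times\R^{n-2}$ with the following properties.
\begin{enumerate}
\item[(a)] For all $i$, $\|\nu_i\|^2=\frac52s_i$ and $s_i\in[0.6,0.7]$.
\item[(b)] Any $n$ of the vectors $\nu_i$ are linearly independent.
\item[(c)] There are $M^q$ different sets $B$, each selected by a rational point $(t_B,0)$ with $t_B\in[0.6,0.7]$.
\end{enumerate}
All numbers involved have $\poly(n)\log M$ bits.
\end{Lem}

\begin{proof}
We first arrange that many sets are selected by points on the first coordinate axis. Let $p=n-1-q\ge1$. Choose rational unit vectors $\pi_1,\dots,\pi_{p+1}\in\R^p$ that span a simplex, and rational weights $\alpha_j>0$ with $\sum_j\alpha_j=1$ and $\sum_j\alpha_j\pi_j=0$. For example, take the standard basis together with $-1$, $-(3,4)/5$ or $-(2,\dots,2,p-2)/p$, according as $p=1$, $p=2$ or $p\ge3$.

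Let $Z:[0,M]\to[0,M]$ be $0$ at even integers, $M$ at odd integers, and linear in between. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$, and put $e_{q+1}=0$ and $H_j=(3M^2)^{q-j}$. For $1\le j\le q$ and $k=0,\dots,M$, define
\[
P_{j,k}=\Big(\frac{ke_j-Z(k)e_{j+1}}{\alpha_j},\ \pi_j\Big)\in\R^q\times\R^p,\qquad \beta_{j,k}=-\frac{H_jk^2}{\alpha_j}.
\]
If $n$ is odd, add the point $P_*=(0,\pi_{q+1})$ with $\beta_*=0$. This makes $m_0$ points. For $(k_1,\dots,k_q)\in\{0,\dots,M-1\}^q$, let $B$ consist of all indices $(j,k_j)$ and $(j,k_j+1)$, and of $*$ if it is present.

Write $x=(x_0,x_1,\dots,x_q,x')$ with $x'\in\R^p$, and put $x_{q+1}=0$. The numbers $\gamma_j=\alpha_j(x_0+\ip{\pi_j}{x'})$, $1\le j\le p+1$, can be used as coordinates in place of $(x_0,x')$. Then
\[
-\alpha_jh_{j,k}(x)=H_jk^2+kx_j-Z(k)x_{j+1}+\gamma_j=:\phi_j(k).
\]
The equation $h_*=0$ says that $\gamma_{q+1}=0$. For $j=q,\dots,1$ in turn, the equations $\phi_j(k_j)=\phi_j(k_j+1)=0$ determine
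\[
x_j=-(2k_j+1)H_j\pm Mx_{j+1}
\]
and then $\gamma_j$. So the equations of $B$ have a unique solution, and the points of $B$ are affinely independent. Downward induction gives $M|x_{j+1}|<H_j$ and $|x_j|\le2MH_j$. The second differences of $\phi_j$ are therefore at least $2H_j-2M|x_{j+1}|>0$. A strictly convex sequence that vanishes at two consecutive integers is positive elsewhere, which proves (ii).

Put $\tau_q=k_q+\frac12$. For $j=q-1,\dots,1$, let $\tau_j\in(k_j,k_j+1)$ solve $Z(\tau_j)=\tau_{j+1}$. Give the points $P_{j,k_j}$ and $P_{j,k_j+1}$ the weights $\alpha_j(k_j+1-\tau_j)$ and $\alpha_j(\tau_j-k_j)$, and give $P_*$ the weight $\alpha_{q+1}$. These weights are positive and sum to $1$. The weighted mean is
\[
\Big(\sum_{j=1}^q\big(\tau_je_j-Z(\tau_j)e_{j+1}\big),\ 0\Big)=(\tau_1e_1,0).
\]
So this point selects $B$.

It remains to achieve (a) and (b). Conditions (i) and (ii) are expressed by signs of nonzero determinants of order at most $n+1$, whose entries have $\poly(n)\log M$ bits. So there is an $\epsilon_0=M^{-\poly(n)}$ such that all the selections survive when each point of the configuration moves by at most $\epsilon_0$.

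The equation in (a) defines the sphere $\Sigma:\ (s-\frac54)^2+\|w\|^2=\frac9{16}$. Consider the affine map
\[
\Phi(y,y')=\big(\tfrac{13}{20}e_1+\epsilon y,\ \tfrac9{20}y'\big),\qquad (y,y')\in\R^q\times\R^p .
\]
The preimage of $\Sigma$ under $\Phi$ has the equation
\[
\|y'\|^2=1+\tfrac{400}{81}\big(\tfrac65\epsilon y_1-\epsilon^2\|y\|^2\big).
\]
Our points have $\|y'\|=1$. For a small enough $\epsilon=M^{-\poly(n)}$, we can therefore move each of them onto $\Phi^{-1}(\Sigma)$ by rescaling $y'$, through a distance of at most $\epsilon_0/2$. Now apply $\Phi$. The points lie on $\Sigma$, the selecting points are $(\frac{13}{20}+\epsilon\tau_1,0)$, and all first coordinates are within $0.01$ of $0.65$.

Finally, replace the points one at a time by rational points of $\Sigma$ within distance $\epsilon\epsilon_0/2$, each time avoiding the affine hulls of all sets of at most $n-1$ earlier points. To do so, parametrize $\Sigma$ by stereographic projection from $(2,0)$, a rational point at distance more than $1$ from all our points. At most $m_0^n$ hyperplane sections must be avoided, and each lies in the zero set of a nonzero polynomial of degree at most $2$ in the parameters. So any grid with $2m_0^n+1$ values per parameter contains an admissible point. A sufficiently fine grid gives one with $\poly(n)\log M$ bits.
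\end{proof}

\head{Programs with a common diagram.}
Take the configuration of Lemma~\ref{lem:config}. For $t\in[0.6,0.7]$, let $c_t=(1,t,0,\dots,0)$ and
\[
g_i^+(x)=\ip{c_t}{x}+\frac{4}{5s_i}\,h_i(x),\qquad g_i^-(x)=\ip{c_t}{x}+\frac{4t}{5}\,h_i(x).
\]
Let $\mathrm{LP}(t,\theta)$ consist of the $2m_0$ constraints $g_i^\pm(x)<\theta$.

\begin{Lem}\label{lem:same}
For every $x$, the set of constraints of $\mathrm{LP}(t,\theta)$ that maximize $(g_i^\pm(x)-\theta)/\|\nabla g_i^\pm\|$ does not depend on $t$ or $\theta$. The constraint matrix has rank $n$ and degeneracy at most $\max(m_0,2n-2)$.
\end{Lem}

\begin{proof}
By property (a), for every real $\mu$,
\begin{align*}
\|c_t-\mu\nu_i\|^2&=1+t^2-2\mu(1+ts_i)+\tfrac52s_i\mu^2\\
&=1+t^2-\tfrac85t+\tfrac52s_i\Big(\mu-\frac4{5s_i}\Big)\Big(\mu-\frac{4t}5\Big).
\end{align*}
So all $2m_0$ gradients have the same nonzero length. The term $\ip{c_t}{x}-\theta$ is common to all constraints, and we only have to compare the numbers $h_i(x)/s_i$ and $th_i(x)$. Note that $1/s_i>t>0$. There are three cases.
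\begin{itemize}
\item If $\max_ih_i(x)>0$, the maximizers are the $(i,+)$ with the largest $h_i(x)/s_i$.
\item If $\max_ih_i(x)<0$, they are the $(i,-)$ with the largest $h_i(x)$.
\item If $\max_ih_i(x)=0$, they are all $(i,\pm)$ with $h_i(x)=0$.
\end{itemize}
None of these descriptions involves $t$ or $\theta$.

The gradients of the $g_i^-$ lie in the hyperplane where the first coordinate is $1-\frac45t$. Those of the $g_i^+$ lie in the hyperplane where the second coordinate is $t-\frac45$. Since $ts_i\ne1$, neither hyperplane contains a gradient of the other family. By property (b), any $n$ gradients of one family are affinely independent. It follows that the gradients are distinct and affinely span $\R^n$. It also follows that every other hyperplane contains at most $n-1$ gradients of each family.
\end{proof}

\begin{Lem}\label{lem:disjoint}
For each set $B$ in Lemma~\ref{lem:config}(c), put $\theta_B=\ip{c_{t_B}}{v_B}$. Then $\mathrm{LP}(t_B,\theta_B)$ is infeasible. For some $\zeta=M^{-\poly(n)}$, the $M^q$ programs $\mathrm{LP}(t_B,\theta_B+\zeta)$ have nonempty and pairwise disjoint feasible regions.
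\end{Lem}

\begin{proof}
Let $t=t_B$. Since $(t,0)$ selects $B$, we have $c_t=\sum_{i\in B}\lambda_i\nu_i$ with all $\lambda_i>0$. The first two coordinates give $\sum\lambda_i=1$ and $\sum\lambda_is_i=t$. For a point $x$, put
\[
D=\ip{c_t}{x-v_B}=-\sum_{i\in B}\lambda_ih_i(x).
\]
Two convex combinations of the constraint functions are
\[
\sum_{i\in B}\lambda_i\,g_i^-(x)=\theta_B+\Big(1-\frac{4t}5\Big)D,\qquad
\sum_{i\in B}\frac{\lambda_is_i}{t}\,g_i^+(x)=\theta_B-\Big(\frac4{5t}-1\Big)D .
\]
Both expressions in parentheses are at least $1/7$. Hence $\max_{i,\pm}g_i^\pm(x)\ge\theta_B+|D|/7$, and $\mathrm{LP}(t_B,\theta_B)$ is infeasible.

For every $\zeta>0$, the point $v_B$ solves $\mathrm{LP}(t_B,\theta_B+\zeta)$, because all $h_i(v_B)\le0$. Let $x$ be any solution. Then $|D|<7\zeta$, and the constraints $g_i^-(x)<\theta_B+\zeta$ give $h_i(x)<17\zeta$ for all $i$. Together with $\sum\lambda_ih_i(x)=-D$, this yields $|h_i(x)|\le24\zeta/\lambda_i$ for $i\in B$. By Cramer's rule, $\|x-v_B\|\le M^{\poly(n)}\zeta$, while different points $v_B$ are at distance at least $M^{-\poly(n)}$. A small enough $\zeta$ therefore separates the regions.
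\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} and of the lower bound in Theorem~\ref{thm:tight}]
Consider the $N=M^q$ feasible programs of Lemma~\ref{lem:disjoint} and one of the infeasible ones. Let the oracle break ties by the smallest index. By Lemma~\ref{lem:same}, a feasible program of the family gives the same answer as the infeasible one at every point outside its feasible region.

Run an algorithm that makes at most $T$ queries on the infeasible program. It reports infeasibility with probability at least $2/3$. The feasible regions are disjoint, so one of them receives a query with probability at most $T/N$. On the corresponding program, the algorithm wrongly reports infeasibility with probability at least $2/3-T/N$. Thus $T\ge N/3$.

For Theorem~\ref{thm:hard}, take $M=2$. Then $m_0=n+q\le2n-2$, there are $2m_0\le3n$ constraints, and Lemma~\ref{lem:same} gives the rank and the degeneracy.

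For Theorem~\ref{thm:tight}, take $M=\lfloor m/n\rfloor-1\ge\max(2,m/2n)$. There are $2m_0\le n(M+1)\le m$ constraints, and the input size is at most $\poly(n)\,m\log m$. This gives $T\ge\frac13(m/2n)^q$.

For the term $L$, use the programs $k<x_1<k+1$ with integers $0\le k<2^{\Omega(L)}$. They have disjoint feasible regions, and each query has three possible answers. A deterministic algorithm with $T$ queries thus finds a solution for at most $3^T$ of them. Averaging over the random bits gives $T=\Omega(L)$ for randomized algorithms too. The larger of the two bounds is at least half of their sum.
\end{proof}

\section{Concluding Remarks}

The furthest oracle is useful when its diagram determines the normals of the constraints. Degeneracy up to $2n-3$ does not prevent this, while at $2n-2$ the same diagram can belong to exponentially many programs with disjoint feasible regions. Two questions are not settled here. The upper bound of Theorem~\ref{thm:tight} counts queries only, and we do not know whether a comparable running time can be achieved. Also, our hard programs have $b\ne0$, so the threshold for homogeneous systems $Ax>0$ may be higher.

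\begin{thebibliography}{99}

\bibitem{AZ99}
N.~Amenta and G.~M. Ziegler. Deformed products and maximal shadows of polytopes. In \emph{Advances in Discrete and Computational Geometry}, Contemporary Mathematics 223, pages 57--90, 1999.

\bibitem{AB85}
P.~F. Ash and E.~D. Bolker. Recognizing Dirichlet tessellations. \emph{Geometriae Dedicata}, 19:175--206, 1985.

\bibitem{BCZ13}
X.~Bei, N.~Chen and S.~Zhang. On the complexity of trial and error. In \emph{STOC}, 2013. arXiv:1205.1183.

\bibitem{BCZ15}
X.~Bei, N.~Chen and S.~Zhang. Solving linear programming with constraints unknown. In \emph{ICALP}, 2015. arXiv:1304.1247.

\bibitem{GM18}
P.~W. Goldberg and F.~J. Marmolejo-Coss\'io. Learning convex partitions and computing game-theoretic equilibria from best response queries. arXiv:1807.06170, 2018.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

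\bibitem{Har92}
D.~Hartvigsen. Recognizing Voronoi diagrams with linear programming. \emph{ORSA Journal on Computing}, 4:369--374, 1992.

\bibitem{Hin23}
J.~Hinman. A positive answer to B\'ar\'any's question on face numbers of polytopes. \emph{Combinatorica}, 43, 2023. arXiv:2204.02568.

\bibitem{KLL88}
R.~Kannan, A.~K. Lenstra and L.~Lov\'asz. Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers. \emph{Mathematics of Computation}, 50:235--250, 1988.

\bibitem{LCM09}
J.~Letchford, V.~Conitzer and K.~Munagala. Learning and approximating the optimal strategy to commit to. In \emph{SAGT}, 2009.

\bibitem{MS20}
S.~Manecke and R.~Sanyal. Inscribable fans I: Inscribed cones and virtual polytopes. arXiv:2012.07724, 2020.

\bibitem{McM70}
P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.

\bibitem{PY16}
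K.~Przes{\l}awski and D.~Yost. More indecomposable polyhedra. \emph{Extracta Mathematicae}, 31:169--188, 2016.

\bibitem{She63}
G.~C. Shephard. Decomposable convex polyhedra. \emph{Mathematika}, 10:89--95, 1963.

\end{thebibliography}

\appendix

\section{Polynomial-Time Algorithm: Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:short}}\label{app:short}

\begin{proof}
(a) For $l\in I\setminus\{i\}$, the number $1-\ip{u_l}{u_i}$ is positive and short. So $Tu_i$ is a witness for $\{i\}$ when the integer $T=2^{\poly(L)}$ is large enough.

(b) Fix $i\in S$ and a short witness $x$. Let $Y$ be the affine subspace on which all $f_j$, $j\in S$, agree. It is defined by at most three members of $S$, so its direction space has a basis $z_1,\dots,z_k$ of short vectors over one field. The vector $v$ is parallel to $Y$. For each $l\in I$ with $\ip{u_l}{v}>c$, the ray from $y\in Y$ in direction $v$ meets the bisector of $i$ and $l$ at time
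\[
t_l(y)=\frac{f_i(y)-f_l(y)}{\ip{u_l}{v}-c}.
\]
This is an affine function on $Y$.

Consider the points $y=x+\zeta\sum_{j=1}^ks^jz_j$ for $s=0,\dots,m^2n$. For a small enough rational $\zeta=2^{-\poly(L)}$, all of them are short witnesses for $S$. A nonzero affine function on $Y$ vanishes at no more than $n$ of them. So we can choose $y$ such that $t_l(y)=t_{l'}(y)$ only when $t_l$ and $t_{l'}$ agree on all of $Y$.

Let $t>0$ be the least $t_l(y)$. The point $y+tv$ is short, and its face $S'$ consists of $S$ and the indices that attain this minimum. For these indices, the functions $f_l-f_i$ are nonconstant and proportional on $Y$. Thus the vectors $u_l-u_i$ are nonzero and proportional modulo the span of $\{u_j-u_i:j\in S\}$. Hence $\dim S'=\dim S+1$.

(c) We may assume that the face has dimension $2$ or $3$. Within its affine hull, take the sum $w$ of outer normals of the one or two facets that contain the edge. These can be computed from $O(1)$ of the $u_l$, so $w$ can be chosen short. On the face, $\ip{\cdot}{w}$ is maximized exactly along the edge. If $x$ is a short witness for the face, then $x+\zeta w$ is one for the edge, for a small enough rational $\zeta=2^{-\poly(L)}$.
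\end{proof}

\subsection{Proof of Lemma~\ref{lem:learn}}\label{app:learn}

We use the following result of Kannan, Lenstra and Lov\'asz~\cite{KLL88}. Suppose that a real algebraic number has degree at most $2$, and that the coefficients of its minimal polynomial over $\mathbb Z$ have at most $\ell$ bits. Then it can be recovered exactly, in time $\poly(\ell)$, from an approximation with error $2^{-C\ell}$, where $C$ is an absolute constant.

\begin{proof}
Start with $E=\emptyset$. For $kl\in E$, we know the signed distance $\psi_{kl}=(f_k-f_l)/\|u_k-u_l\|$ to the bisector. For each pair $ij\notin E$ in $I$, consider the system
\begin{equation}\label{eq:overlap}
x\in[-R,R]^n,\qquad \psi_{kl}(x)\ge\frac1{2R}\quad\text{for all } k\in\{i,j\}\text{ and } kl\in E .
\end{equation}
If $ij$ is a short edge, its witness solves~\eqref{eq:overlap}, by the choice of $R$ and because $\|u_k-u_l\|\le2$. So we may stop when all these systems are infeasible.

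Replace each $\psi_{kl}$ by a rational affine function that is within $1/(8R)$ of it on the box, and solve the linear program with right-hand side $3/(8R)$. This either shows that~\eqref{eq:overlap} is infeasible, or gives a point $x$ that satisfies it with $1/(4R)$ in place of $1/(2R)$. We show that in the second case we can end the phase or add a pair to $E$. This happens at most $\binom m2$ times. Assume below that all answers are in $I$.

\emph{Finding points near a new bisector.} An $\eta$-query at $x$ returns an index $l$ and a ball $B(p,\eta/K)\subseteq B(x,\eta)$. By symmetry, assume that $l\ne i$. Put $\eta'=\eta/(2K)$, and take $R'>4K$, so that $2\delta<\eta'$. For $\|z\|\le\eta'$, consider the segment from $p_i+z$ to $p+z$. For every $ik\in E$, the function $\psi_{ik}$ is nonnegative on $B(p_i,\eta)$ and on $B(p,\eta/K)$. It is therefore at least $\eta'$ on the segment.

The $\delta$-queries at the two ends of the segment return $i$ and $l$. Bisection with $\delta$-queries finds a point $y(z)$ of the segment and an index $k(z)\ne i$ such that each of $f_i$ and $f_{k(z)}$ equals $F$ somewhere within distance $2\delta$ of $y(z)$. So $y(z)$ is within $2\delta$ of the bisector of $i$ and $k(z)$. Since $2\delta<\eta'$, this pair is not in $E$.

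\emph{Identifying the bisector.} Order the coordinates so that the last coordinate of $p-p_i$ has the largest absolute value. Use the offsets
\[
z_s=\frac{\eta'}{(mn)^n}\,(s,s^2,\dots,s^{n-1},0),\qquad s=1,\dots,mn .
\]
Some $n$ of them give the same index $k$. Let $W$ be the $(n-1)\times n$ matrix whose rows are the differences between the corresponding points $y(z_s)$ and one fixed point among them. The projection along $p-p_i$ onto the hyperplane $x_n=0$ has norm at most $1+\sqrt n$, and it maps $y(z_s)-y(z_{s'})$ to $z_s-z_{s'}$. These differences form a scaled nonsingular integer matrix of Vandermonde type. Hence all $n-1$ singular values of $W$ are at least $2^{-\poly(L)}\eta$.

The unit normal of the bisector has inner product at most $4\delta$ in absolute value with each row of $W$. All our points lie in $[-2R,2R]^n$: in each phase they stay within $2\eta$ of the convex hull of $[-R,R]^n$ and the stored centers, and $\eta$ decreases geometrically from phase to phase. So, up to sign, the unit normal and the offset of the hyperplane through our $n$ points differ from those of the bisector by at most
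\[
2^{\poly(L)}\delta/\eta=2^{\poly(L)}/R' .
\]
This polynomial depends neither on $R'$ nor on the phase.

Divide the equation by the coordinate in which the approximate normal is largest in absolute value. The true coefficients then lie in $\Q(\|a_i\|/\|a_k\|)$, a field of degree at most $2$, and have $\poly(L)$ bits. For a large enough $R'=2^{\poly(L)}$, we recover them exactly by~\cite{KLL88}. They can be written over a single square root, since two radicands give the same field exactly when their product is a square. The sign is fixed by $f_i(p_i)>f_k(p_i)$. We add $ik$ to $E$.

Robust queries round their arguments, and $\log(1/\delta)$ is polynomial. So all numbers have polynomial size, and the procedure runs in polynomial time.
\end{proof}

\end{document}
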